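\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

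\begin{document}

\title[Coherence and non-shrinking center foliations]{Dynamical coherence in isotopy classes of partially hyperbolic diffeomorphisms with non-shrinking center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism such that no transverse continuum can be shrunk by sliding it along center leaves. We prove that every diffeomorphism joined to $f$ by a path of partially hyperbolic diffeomorphisms is dynamically coherent and leaf conjugate to $f$. This removes two of the three hypotheses in a theorem of Pi\~neyr\'ua and Sambarino, and weakens the remaining one. We also show that the remaining one cannot be removed: a diffeomorphism with global product structure and a smooth center foliation can be joined by such a path to a dynamically incoherent one.
\end{abstract}

\maketitle
\tableofcontents

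\section{Introduction}

The topological type of an Anosov diffeomorphism does not change along a path of Anosov diffeomorphisms. This article concerns the corresponding statement for a partially hyperbolic diffeomorphism $f$ of a closed connected manifold $M$, with splitting $TM=E^s_f\oplus E^c_f\oplus E^u_f$.

The first difficulty is integrability. The map $f$ is \emph{dynamically coherent} if it preserves foliations $\cW^{cs}_f$ and $\cW^{cu}_f$ tangent to $E^s_f\oplus E^c_f$ and $E^c_f\oplus E^u_f$. They then meet in an invariant center foliation $\cW^c_f$. Coherence can fail already in dimension three \cite{RHRHU,BGHP}. When it holds, the natural equivalence is \emph{leaf conjugacy}: a homeomorphism $h$ carrying $\cW^c_f$ to $\cW^c_g$, with $h(f(L))=g(h(L))$ for every center leaf $L$. By Hirsch, Pugh and Shub \cite{HPS}, a coherent and plaque expansive diffeomorphism is leaf conjugate to all its small $C^1$ perturbations.

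Fisher, Potrie and Sambarino \cite{FPS} extended this local statement to the whole partially hyperbolic component of a linear Anosov map of a torus, and Pi\~neyr\'ua \cite{Pi} treated nilmanifolds. Martinchich \cite{Mar} did the same for discretized Anosov flows and for uniformly compact center foliations of dimension one. He asked whether it can be done for every plaque expansive system \cite[Question 1]{Mar}.

Our starting point is the theorem of Pi\~neyr\'ua and Sambarino \cite{PS}. It gives coherence and leaf conjugacy in the component of every \emph{fibered lifted} diffeomorphism. This is a coherent $f$ with the following three properties in the universal cover $\wt M$.
\begin{itemize}
\item[(H1)] \emph{Global product structure.} Each leaf of $\wt\cW^{cs}_f$ meets each leaf of $\wt\cW^u_f$ exactly once, and likewise for $\wt\cW^{cu}_f$ and $\wt\cW^s_f$.
\item[(H2)] The Hausdorff distance between center leaves is finite, and it induces the quotient topology on $\wt M/\wt\cW^c_f$.
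\item[(H3)] The map induced on $\wt M/\wt\cW^c_f$ is globally uniformly hyperbolic for this distance. Its stable and unstable sets are the projections of the strong leaves.
\end{itemize}

We replace all three by a single topological property of the center foliation. Call a foliation \emph{non-shrinking} if every continuum that can be made arbitrarily small by sliding its points along their leaves is contained in one leaf (Definition \ref{d.ns}). Let $\PH(M)$ be the $C^1$ open set of partially hyperbolic diffeomorphisms whose three bundles have prescribed dimensions.

\begin{theoalph}\label{A}
Let $f\in\PH(M)$ be dynamically coherent with non-shrinking center foliation. Then every $g$ in the connected component of $f$ in $\PH(M)$ is dynamically coherent.
\end{theoalph}

\begin{theoalph}\label{B}
Under the same hypotheses, every such $g$ is leaf conjugate to $f$. The leaf conjugacy is homotopic to the identity, and it also carries the center-stable and center-unstable foliations of $f$ to those of $g$.
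\end{theoalph}

The center foliation is non-shrinking as soon as distinct center leaves of $\wt M$ are at positive distance from each other, and this follows from (H2) alone (Proposition \ref{p.suff}). Thus (H1) and (H3) are not needed in the theorem of \cite{PS}. Moreover, center leaves are allowed to diverge from each other, which (H2) forbids.

One would like to dispense with the condition on center leaves as well, and to deduce the conclusion from the large-scale hyperbolicity expressed by (H1) and (H3). This is impossible, even when the center foliation is smooth.

\begin{theoalph}\label{C}
For every $d\geq15$ there are a closed $d$-manifold $M$ and a smooth path $(f_s)_{0\le s\le1}$ of $C^\infty$ diffeomorphisms in $\PH(M)$ such that:
\begin{enumerate}
\item $f_0$ is dynamically coherent, the foliations $\cW^{cs}_{f_0}$, $\cW^{cu}_{f_0}$, $\cW^c_{f_0}$ are $C^\infty$, and \textup{(H1)} holds;
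\item $\wt M/\wt\cW^c_{f_0}$ is $\R^4$, a lift of $f_0$ induces a hyperbolic linear map on it, and \textup{(H3)} holds for the Euclidean distance;
\item $f_1$ preserves no foliation tangent to $E^c_{f_1}$. In particular it is not dynamically coherent.
\end{enumerate}
\end{theoalph}

Smooth center foliations are plaque expansive \cite[Theorem 7.2]{HPS}. So the question of Martinchich has a negative answer even among systems with smooth center and global product structure.

We do not characterize the maps for which the conclusions of Theorems \ref{A} and \ref{B} hold. The non-shrinking condition is not necessary, since it fails for time-one maps of Anosov flows, which are covered by \cite{Mar}. We also do not know whether (H1) suffices when the center has small dimension.

The proofs build on several earlier ideas. As in \cite{Mar} and \cite{BFP}, we look for a stability neighbourhood that does not depend on the center foliation. The new point is that the fibers of the resulting semiconjugacy are continua which can be shrunk along center leaves. The map $f_0$ of Theorem \ref{C} comes from a nilmanifold automorphism of Borel--Smale type \cite{Sm}, by a connected sum along an invariant torus and a slow-down in the spirit of \cite{Go,GRH}. The gluing is twisted so that a H\'enon map appears in the center holonomy. We then deform $f_0$ using the composition method of \cite{BGHP}, and we detect incoherence with a semiconjugacy between nearby foliations, similar to those in \cite{BM}.

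\subsection*{Organization of the paper}
Section \ref{s.pre} contains local preliminaries, and Section \ref{s.ns} introduces non-shrinking foliations. In Section \ref{s.coh} we obtain coherence on a uniform neighbourhood. In Section \ref{s.leaf} we obtain leaf conjugacy there and prove Theorems \ref{A} and \ref{B}. Sections \ref{s.model} and \ref{s.def}, which are independent of Sections \ref{s.ns}--\ref{s.leaf}, prove Theorem \ref{C}.

\section{Preliminaries}\label{s.pre}

A diffeomorphism $f$ is \emph{partially hyperbolic} if it has a dominated splitting $E^s_f\oplus E^c_f\oplus E^u_f$ in the pointwise sense, with $E^s_f$ uniformly contracted and $E^u_f$ uniformly expanded. The bundles depend continuously on $f\in\PH(M)$. We write $E^{cs}_f=E^s_f\oplus E^c_f$ and $E^{cu}_f=E^c_f\oplus E^u_f$.

A foliation tangent to a continuous bundle means a topological foliation with $C^1$ leaves tangent to that bundle. We write $\cW(x,r)$ for the closed ball of radius $r$ about $x$ in the leaf $\cW(x)$. The strong bundles integrate uniquely to invariant foliations $\cW^s_f$ and $\cW^u_f$ \cite{HPS}. For a coherent map, $\cW^s_f$ subfoliates $\cW^{cs}_f$ and $\cW^u_f$ subfoliates $\cW^{cu}_f$ (see \cite{BW}). Center leaves are the path components of the intersections of $cs$-leaves with $cu$-leaves. A coherent map always comes with a choice of these foliations; we do not assume that they are unique.

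Two maps $j,j'\colon K\to M$ are \emph{homotopic along $\cW$} if they are joined by a homotopy in which each point moves inside a single leaf of $\cW$.

\begin{lem}\label{l.local}
Given $f_0\in\PH(M)$, there are a Riemannian metric, a neighbourhood $\cU_0$ of $f_0$, and constants $\rho>0$, $\Lambda>1$, $C_0>1$, $0<\kappa<1/C_0$, such that for all $f,g\in\cU_0$:
\begin{enumerate}
\item $\|Df^{\pm1}\|\le\Lambda$, $\|Df|_{E^s_f}\|\le\kappa$ and $\|Df^{-1}|_{E^u_f}\|\le\kappa$.
\item Let $(\cA,\cB)$ be foliations tangent to $(E^{cs}_f,E^u_g)$ or to $(E^{cu}_f,E^s_g)$. If $d(x,y)\le\rho/C_0$, then $\cA(x,\rho)\cap\cB(y,\rho)$ is a single point. It depends continuously on $(x,y)$, and its leafwise distances to $x$ and to $y$ are at most $C_0d(x,y)$.
\item If $f$ is coherent and the continuous maps $j,j'\colon K\to M$ satisfy $j'(k)\in\cW^{cs}_f(j(k),\rho)\cap\cW^{cu}_f(j(k),\rho)$ for all $k$, then they are homotopic along $\cW^c_f$.
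\end{enumerate}
\end{lem}

\begin{proof}
Take an adapted metric \cite{Gou}, declare the three bundles of $f_0$ orthogonal, and approximate by a smooth metric. This gives (1), with $\kappa$ independent of the approximation. If $\rho$ and $\cU_0$ are small, then in exponential charts of radius $10\rho$ the bundles of all maps in $\cU_0$ are as close as we wish to a constant orthogonal splitting. The plaques of any foliation tangent to one of them are therefore graphs with a small Lipschitz constant. This gives (2), with $C_0$ as close to $1$ as we wish.

In the chart at $x$, the $cs$-plaque and the $cu$-plaque of $x$ meet in a center plaque. It is a graph over $E^c_{f_0}(x)$ and depends continuously on $x$. Moving linearly in the coordinate of this graph gives (3).
\end{proof}

The constants do not depend on the foliations, and this is what we shall exploit. By (2), if $y\in\cA(x,\rho)$ and $d(x,y)\le\rho/C_0$, then $y\in\cA(x,C_0d(x,y))$. By connectedness we get:
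\begin{equation}\label{e.path}
\parbox{0.85\textwidth}{a path in a leaf of $\cA$ that starts at $x$ and has diameter at most $t\le\rho/(2C_0)$ stays in $\cA(x,C_0t)$.}
\end{equation}
Both statements hold for $\cB$ too.

\begin{lem}\label{l.comb}
Let $(\cA,\cB)$ and $(\cA',\cB')$ be pairs as in Lemma \ref{l.local}(2). Let $a,b$ be homeomorphisms of $M$ with $a(\cA)=\cA'$, $b(\cB)=\cB'$ and $d_{C^0}(a,b)\le\rho/(2C_0)$. Then
\[
c(x)=\cA'(a(x),\rho)\cap\cB'(b(x),\rho)
\]
is a homeomorphism. It acts on the leaves of $\cA$ as $a$ does, and on the leaves of $\cB$ as $b$ does.
\end{lem}

\begin{proof}
The map $c$ is continuous and homotopic to $a$. Suppose that $c(x)=c(y)$ and that $d(x,y)$ is very small. Then $a(y)\in\cA'(a(x),\rho)$, so $a(x)$ and $a(y)$ are joined by a very short path in their leaf. Applying $a^{-1}$ and \eqref{e.path} gives $y\in\cA(x,\rho)$. In the same way $y\in\cB(x,\rho)$, and hence $y=x$.

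So $c$ is locally injective, and it is a covering map by invariance of domain. It is onto on the fundamental group, so it is a homeomorphism. It sends each leaf $L$ of $\cA$ into $a(L)$, and therefore onto $a(L)$. The same holds for $\cB$.
\end{proof}

We also recall the \emph{cone criterion} \cite{CP}. Given a continuous splitting $E\oplus E'$ of the tangent bundle, let $\cC(a)$ be the cone field $\{|w^E|\le a|w^{E'}|\}$. Suppose that $Dg$ maps $\cC(a)$ into $\cC(a')$ with $a'<a$, and at least doubles $|w^{E'}|$ on $\cC(a)$. Then $g$ has a dominated splitting $E_g\oplus E^u_g$ with $\dim E_g=\dim E$. The bundle $E^u_g$ is uniformly expanded and lies in $\cC(a')$, and $E_g\cap\cC(a)=\{0\}$.

\section{Non-shrinking foliations}\label{s.ns}

\subsection{Definition and sufficient conditions}

A \emph{continuum} is a non-empty compact connected set.

\begin{df}\label{d.ns}
Let $\cW$ be a foliation of $M$. A continuum $K\subset M$ is \emph{shrinkable} if, for every $\e>0$, its inclusion is homotopic along $\cW$ to a map whose image has diameter less than $\e$. The foliation is \emph{non-shrinking} if every shrinkable continuum is contained in a leaf.
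\end{df}

This property is preserved by homeomorphisms of $M$, and hence by leaf conjugacies.

\begin{prop}\label{p.suff}
Suppose that $\inf\{d(x,y):x\in L,\ y\in L'\}>0$ for any two distinct leaves $L,L'$ of $\wt\cW$. Then $\cW$ is non-shrinking. In particular, \textup{(H2)} implies that $\cW^c_f$ is non-shrinking.
\end{prop}

\begin{proof}
Let $K$ be shrinkable. Its inclusion is homotopic to a map into a small ball, so it has a lift $\wt K\subset\wt M$. Every shrinking homotopy lifts to one that starts at $\wt K$. Since $K$ is connected, the lifted homotopy also ends at a set of small diameter. Hence the leaves through any two points of $\wt K$ are at distance zero, and they coincide.

Under (H2), the projection $\wt M\to\wt M/\wt\cW^c_f$ is continuous and equivariant, and deck transformations preserve the Hausdorff distance. Since $M$ is compact, the projection is uniformly continuous. Its fibers are therefore at positive distance from each other.
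\end{proof}

\subsection{Examples}

All fibered lifted diffeomorphisms have non-shrinking center, by Proposition \ref{p.suff}. Here are examples that are not fibered lifted.

Let $B$ be a closed manifold, $\chi\colon\pi_1(B)\to\Z$ a non-zero homomorphism, and $b$ a diffeomorphism of $B$ preserving $\chi$. Let $M$ be the quotient of $\wt B\times\T^2\times\T^2$ by the action
\[
\eta\cdot(p,x,y)=(\eta p,\ x,\ y+\chi(\eta)x),\qquad\eta\in\pi_1(B).
\]
If $A\in\mathrm{SL}(2,\Z)$ is sufficiently hyperbolic, then $(\wt b,A,A)$ induces a coherent partially hyperbolic diffeomorphism of $M$. Its lifted center leaves are the sets $\wt B\times\{(x,y)\}$. Deck transformations change the difference $(\xi,\xi')$ between the labels of two leaves into $(\xi,\xi'+n\xi)$ with $n\in\Z$. These vectors stay away from zero, and they are unbounded if $\xi\ne0$. So distinct leaves are at positive distance, but their Hausdorff distance can be infinite.

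In contrast, the orbit foliation of an Anosov flow is not non-shrinking, because the flow itself shrinks stable arcs.

\section{Dynamical coherence on a uniform neighbourhood}\label{s.coh}

Fix $f_0\in\PH(M)$, not necessarily coherent, and the objects given by Lemma \ref{l.local}. Choose $r,\delta>0$ with
\[
r_1:=\frac r{1-C_0\kappa}\le\frac{\rho}{100\Lambda C_0^2},\qquad C_0\delta=(1-\kappa)r .
\]
Let $\cU\subset\cU_0$ be a neighbourhood of $f_0$ in which any two maps, and also their inverses, are $\delta$-close in the $C^0$ distance. In this section $f,g\in\cU$, and $f$ is coherent.

\subsection{The semiconjugacy}

By Lemma \ref{l.comb}, the formula
\[
\beta(x)=\cW^{cs}_f(f(x),\rho)\cap\cW^u_g(g(x),\rho)
\]
defines a homeomorphism that permutes the leaves of $\cW^{cs}_f$ as $f$ does. The leafwise distances from $\beta(x)$ to $f(x)$ and to $g(x)$ are at most $C_0\delta$.

\begin{lem}\label{l.semi}
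The homeomorphisms $h_n=g^{-n}\beta^n$ converge uniformly to a map $h^{cs}$ such that $h^{cs}\beta=g\,h^{cs}$ and $h^{cs}(x)\in\cW^u_g(x,r)$. Every fiber of $h^{cs}$ is a continuum.
\end{lem}

\begin{proof}
The points $h_{n+1}(x)$ and $h_n(x)$ are the images under $g^{-(n+1)}$ of $\beta(\beta^nx)$ and $g(\beta^nx)$. So they are at distance at most $\kappa^{n+1}C_0\delta$ in a leaf of $\cW^u_g$. These numbers add up to $\kappa r$, which proves the first sentence.

Given $y\in M$, let $B_n=\cW^u_g(g^ny,r)$. If $\beta(x)\in B_{n+1}$, then $x$ is at distance at most $\kappa(r+C_0\delta)\le r$ from $g^ny$ along $\cW^u_g$. Thus the continua $\beta^{-n}(B_n)$ decrease, and their intersection is a continuum.

If $x$ belongs to this intersection, then $d(h_n(x),y)\le\kappa^nr$, so $h^{cs}(x)=y$. Conversely, if $h^{cs}(x)=y$, then $h^{cs}(\beta^nx)=g^ny$, so $\beta^nx\in B_n$ for all $n\ge 0$.
\end{proof}

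\subsection{Shrinking the fibers}

\begin{lem}\label{l.inj}
If $\cW^c_f$ is non-shrinking, then $h^{cs}$ is a homeomorphism.
\end{lem}

\begin{proof}
Let $K=(h^{cs})^{-1}(y)$ and $y_n=g^n(y)$, so that $\beta^n(K)\subset\cW^u_g(y_n,r)$. We must show that $K$ is a point.

We first replace $(y_n)$ by a pseudo-orbit of $f$ whose jumps lie in $cu$-plaques. Put $x_0=y_0$ and
\[
x_{n+1}=\cW^{cu}_f(f(x_n),\rho)\cap\cW^s_f(y_{n+1},\rho).
\]
If $x_n\in\cW^s_f(y_n,r_1)$, then $C_0\,d(f(x_n),y_{n+1})\le C_0(\kappa r_1+\delta)\le r_1$. By induction the sequence is well defined, and
\[
x_{n+1}\in\cW^{cu}_f(f(x_n),r_1)\cap\cW^s_f(y_{n+1},r_1).
\]
Since $d(\beta^nk,x_n)\le2r_1$ for $k\in K$, we can define continuous maps $j_n\colon K\to M$ by
\[
j_n(k)=\cW^{cs}_f(\beta^nk,2C_0r_1)\cap\cW^u_f(x_n,2C_0r_1).
\]

The point $f(j_n(k))$ is joined to $j_{n+1}(k)$ in a $cs$-leaf by a path through $f(\beta^nk)$ and $\beta^{n+1}k$. It is also joined to $j_{n+1}(k)$ in a $cu$-leaf by a path through $f(x_n)$ and $x_{n+1}$. Both paths can be taken of length at most $5\Lambda C_0r_1\le\rho$. By Lemma \ref{l.local}(3), $f\circ j_n$ and $j_{n+1}$ are homotopic along $\cW^c_f$.

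As $\cW^c_f$ is invariant, it follows that $j_0$ is homotopic along $\cW^c_f$ to $f^{-n}\circ j_n$. The image of the latter has diameter at most $4C_0r_1\kappa^n$. The map $j_0$ is injective by Lemma \ref{l.local}(2), because $K$ lies in a small plaque of $\cW^u_g$. Therefore $j_0(K)$ is a shrinkable continuum, and it lies in a center leaf. It also lies in an unstable plaque, which meets that leaf in a countable set. A countable continuum is a point.
\end{proof}

\subsection{Integrability}

\begin{prop}\label{p.coh}
If $\cW^c_f$ is non-shrinking, then $\cW^{cs}_g:=h^{cs}(\cW^{cs}_f)$ is a $g$-invariant foliation tangent to $E^{cs}_g$. Moreover $g$ is dynamically coherent.
\end{prop}

\begin{proof}
By Lemma \ref{l.inj}, $\cW^{cs}_g$ is a topological foliation. It is invariant because $g\,h^{cs}(L)=h^{cs}\beta(L)=h^{cs}f(L)$ for every leaf $L$ of $\cW^{cs}_f$.

The foliation $h_n(\cW^{cs}_f)=g^{-n}(\cW^{cs}_f)$ is tangent to $Dg^{-n}(E^{cs}_f)$. This bundle converges uniformly to $E^{cs}_g$, since $E^{cs}_f$ is transverse to $E^u_g$. Fix $x$ and a chart at $h^{cs}(x)$. For large $n$, the plaque of $h_n(\cW^{cs}_f)$ through $h_n(x)$ is a $C^1$ graph over a fixed ball, with bounded slope. A subsequence of these graphs converges uniformly. Their tangent planes then converge too, so the limit is a $C^1$ graph tangent to $E^{cs}_g$.

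Let $P$ be a sufficiently small plaque of $\cW^{cs}_f$ around $x$. For large $n$, the set $h_n(P)$ is connected and small, so it lies in the $n$-th graph. Hence $h^{cs}(P)$ lies in the limit graph, and it is open there by invariance of domain. So the leaves of $\cW^{cs}_g$ are $C^1$ and tangent to $E^{cs}_g$.

The same argument applies to $f^{-1}$ and $g^{-1}$. It gives a homeomorphism $h^{cu}$ with $h^{cu}(x)\in\cW^s_g(x,r)$, and an invariant foliation $\cW^{cu}_g=h^{cu}(\cW^{cu}_f)$ tangent to $E^{cu}_g$.
\end{proof}

\section{Leaf conjugacy and proof of Theorems \ref{A} and \ref{B}}\label{s.leaf}

\begin{prop}\label{p.leaf}
In the setting of Proposition \ref{p.coh}, there is a leaf conjugacy from $f$ to $g$ that is homotopic to the identity and carries $\cW^{cs}_f,\cW^{cu}_f$ to $\cW^{cs}_g,\cW^{cu}_g$.
\end{prop}

\begin{proof}
By Lemma \ref{l.comb}, the map
\[
c(x)=\cW^{cs}_g(h^{cs}(x),\rho)\cap\cW^u_f(x,\rho)
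\]
is a homeomorphism that acts on the leaves of $\cW^{cs}_f$ as $h^{cs}$ does. It moves points along $\cW^u_f$, so it preserves each leaf of $\cW^{cu}_f$. Similarly, $h^{cu}$ preserves each leaf of $\cW^{cs}_g$. Therefore $h=h^{cu}\circ c$ carries $\cW^{cs}_f$ to $\cW^{cs}_g$ and $\cW^{cu}_f$ to $\cW^{cu}_g$, and hence $\cW^c_f$ to $\cW^c_g$. It moves points by at most $2C_0r$, so it is homotopic to the identity.

It remains to show that $gh(x)$ and $hf(x)$ lie in the same center leaf. Let $*$ be $cs$ or $cu$. The map $h^*$ sends a leafwise path of length $t$ to a leafwise path of diameter at most $t+2r$. Hence $h(x)$ is joined to $h^*(x)$ by a path of diameter at most $3C_0r$ in a leaf of $\cW^*_g$. Next, $g\,h^{cs}(x)=h^{cs}(\beta x)$ is joined to $h^{cs}f(x)$ by a path of diameter at most $3r$ in a leaf of $\cW^{cs}_g$. Symmetrically, $g^{-1}h^{cu}f(x)$ is joined to $h^{cu}(x)$ by such a path in a leaf of $\cW^{cu}_g$.

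Concatenating, we join $gh(x)$ to $hf(x)$ by a path of diameter at most $10\Lambda C_0r$ in a leaf of $\cW^*_g$. By \eqref{e.path}, the two points lie in the same $cs$-plaque and in the same $cu$-plaque of size $\rho$. So they lie in the same center leaf.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\mathcal S\subset\PH(M)$ be the set of coherent maps that are leaf conjugate to $f$ in the way described in Theorem \ref{B}. Each of them has a non-shrinking center foliation. By Propositions \ref{p.coh} and \ref{p.leaf}, every $f_0\in\PH(M)$ has a neighbourhood $\cU$ that is contained in $\mathcal S$ as soon as it meets $\mathcal S$. So $\mathcal S$ is open and closed, and it contains $f$.
\end{proof}

\section{A model with global product structure}\label{s.model}

Let $\alpha=1.3247\ldots$ be the real root of $t^3=t+1$, and let $\lambda=\alpha^6=5.404\ldots$. Consider the H\'enon map and the rectangle
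\[
P(x,y)=(x^2-\alpha x-y/\lambda,\ x/\lambda),\qquad Q=[-\alpha/2,3\alpha/2]\times[-1,1].
\]
We use two properties of $P$. First,
\[
P(Q)\subset[-0.63,1.51]\times[-0.13,0.37]\subset\operatorname{int}Q .
\]
Second, the fixed point $0\in\operatorname{int}Q$ is a saddle. Indeed, $DP(0)$ has characteristic polynomial $t^2+\alpha t+\lambda^{-2}$, with one root in $(-\infty,-1)$ and one in $(-1,0)$. The aim of this section is to realize $P$ as a holonomy.

\begin{prop}\label{p.model}
For every $d\ge15$ there are a closed manifold $N$ of dimension $d-2$, a smooth foliation $\cF$ of codimension two, and a smooth flow $\phi_t$ tangent to $\cF$, with the following properties.
\begin{enumerate}
\item There is an invariant splitting $TN=E\oplus E^u$ with $E=T\cF$, and there are constants $C$ and $1<\mu<\nu$, such that $\|D\phi_t|_E\|\le C\mu^t$ and $\|D\phi_{-t}|_{E^u}\|\le C\nu^{-t}$ for $t\ge0$. We write $\cW^u$ for the foliation tangent to $E^u$.
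\item The leaves of $\wt\cF$ are the fibers of a submersion $\dev\colon\wt N\to\R^2$, which maps each leaf of $\wt\cW^u$ diffeomorphically onto $\R^2$. Each deck transformation $\eta$ satisfies $\dev\circ\eta=\hol(\eta)\circ\dev$ for a polynomial automorphism $\hol(\eta)$ of $\R^2$.
\item The flow is a suspension. Thus $\wt N=\wt N_0\times\R$, the flow translates the last coordinate $\theta$, and deck transformations change $\theta$ by integers. The functions $\dev$ and $\theta$ are constant on orbits and on unstable leaves, respectively.
\item There are a point $o\in\wt N$ and deck transformations $\zeta,\gamma$, both increasing $\theta$ by $1$, such that $\dev(o)=0$, $\theta(o)=0$, $\phi_1(o)=\zeta o$, $\hol(\zeta)=\lambda^{-1}\id$ and $\hol(\gamma)=P$.
\end{enumerate}
\end{prop}

We use the same letter for the flow and for its lift. The proof occupies the rest of the section.

\subsection{A nilmanifold}

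The ring $\cO=\Z[\alpha]$ is a lattice in $R=\cO\otimes\R=\R\times\mathbb C$. The number $\lambda$ is a unit of $\cO$, and its complex component has modulus $\lambda^{-1/2}$. Let $G$ be the $12$-dimensional nilpotent group of the maps
\[
R^2\to R^2,\qquad(x,y)\mapsto(x+a,\ y+b+cx+ex^2),\qquad a,b,c,e\in R .
\]
The maps with coefficients in $\cO$ form a cocompact lattice $\Gamma$. Let $X=\Gamma\backslash G$. Conjugation by multiplication by $\lambda$ is the automorphism
\[
\Phi(a,b,c,e)=(\lambda a,\lambda b,c,\lambda^{-1}e)
\]
of $G$. It preserves $\Gamma$, so it acts on $X$.

Let $\dev_X\colon G\to\R^2$ be the real component of $(a,b)$, that is, of the image of the origin. It is equivariant for left multiplication on $G$ and the action of $G$ on the real factor $\R^2$ of $R^2$. Also $\dev_X\circ\Phi=\lambda\,\dev_X$. So its fibers define a $\Phi$-invariant foliation $\cF_X$ of $X$. Use the left-invariant metric that is Euclidean in the coordinates $(a,b,c,e)$ at the identity. Then $D\Phi$ has norm $\lambda^{1/2}$ on $T\cF_X$, and it multiplies lengths by $\lambda$ on $TX/T\cF_X$.

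\subsection{Slowing down and doubling}

The translations give an invariant torus $T_0=R^2/\cO^2\subset X$. With $w=(c,e)\in\R^6$, a neighbourhood of it is $T_0\times\{|w|<\e\}$. There $\Phi=\Phi_0\times e^Z$, where $\Phi_0$ is multiplication by $\lambda$ and $Z$ is a matrix with $\|e^{tZ}\|\le\lambda^{1/2}$ for $0\le t\le1$. The map $\dev_X$ does not depend on $w$. The metric differs from the flat product metric by a factor $1+O(\e)$.

Choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ that vanishes near $0$, equals $1$ on $[\e/\lambda,\infty)$, and satisfies $|t\chi'(t)|\le\e$. Replace $e^Z$ by
\[
w\mapsto e^{\chi(|w|)Z}w .
\]
The derivative of this map is $e^{\chi Z}(I+O(\e))$. So it is a proper local diffeomorphism of $\R^6$, and hence a diffeomorphism. We obtain a diffeomorphism of $X$ that preserves $\cF_X$, acts on the transverse coordinates as $\Phi$ does, and equals $\Phi_0\times\id$ near $T_0$. Change the metric by a factor $1+O(\e)$ so that it is the flat product near $T_0$. Put $\mu=\lambda^{3/5}$ and $\nu=\lambda^{4/5}$. For small $\e$, the new map expands by at most $\mu$ along the leaves, and by at least $\nu$ on the normal bundle.

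Remove a thin tube around $T_0$, inside the region where the map is $\Phi_0\times\id$ and the metric is flat. Glue two copies of what remains along their boundaries $T_0\times S^5$ by $\sigma\times\id$, where $\sigma(a,b)=(b,a)$. The map $\sigma$ is an isometry of $T_0$ that commutes with $\Phi_0$ and preserves the foliation. So we obtain a closed manifold $N_0$, a smooth foliation $\cF_0$, and a smooth diffeomorphism $F$ preserving it. On a collar of the seam, $F=\Phi_0\times\id$. With a product metric on this collar, the bounds $\mu$ and $\nu$ hold on all of $N_0$.

Since $\mu<\nu$, the forward iterates of any complement of $T\cF_0$ converge to an invariant expanded complement $E^u$. Along the seam, $E^u$ is tangent to the invariant tori $T_0\times\{w\}$. Hence the seam is a union of unstable leaves, and every unstable leaf stays in one half of $N_0$.

\subsection{The developing map}

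The foliation $\cF_0$ is defined by the local branches of $\dev_X$ on the first half, and of $\sigma\circ\dev_X$ on the second. The transition maps are polynomial automorphisms of $\R^2$, and these are determined by their germs. So the branches continue to a submersion $\dev\colon\wt N_0\to\R^2$ with a holonomy homomorphism $\hol$.

Take the base point on the seam over $0\in T_0$. It is fixed by $F$. Start with the branch that vanishes at a lift $o$ of this point, and let $\wt F$ be the lift of $F$ fixing $o$. Then $\dev\circ\wt F=\lambda\,\dev$.

\begin{lem}\label{l.gps}
The map $\dev$ sends each lifted unstable leaf $W$ diffeomorphically onto $\R^2$. Its fibers are the leaves of $\wt\cF_0$.
\end{lem}

\begin{proof}
The restriction $\dev|_W$ is a local diffeomorphism. It is injective on unstable discs of a uniform size. Any two points of $W$ lie in such a disc after applying $\wt F^{-n}$ for large $n$, and $\dev\circ\wt F^{-n}=\lambda^{-n}\dev$. So $\dev|_W$ is injective.

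Since $W$ projects into one half of $N_0$, the map $\dev|_W$ agrees, up to a polynomial automorphism, with a branch $(x,y)$ of $\dev_X$. The form $dx$ is well defined on $X$, and $dy$ is well defined on its kernel. By compactness, the norms of $dx$ on $E^u$ and of $dy$ on $E^u\cap\ker dx$ are bounded below. The leaf $W$ is complete. Following gradient lines, we see that $x$ takes every real value on $W$. Following a level curve of $x$, we see that $y$ takes every real value on it. So $\dev|_W$ is onto.

Finally, sliding along unstable leaves is a continuous retraction of $\wt N_0$ onto any fiber of $\dev$. So the fibers are connected.
\end{proof}

\subsection{The H\'enon holonomy}

Removing a tube around a submanifold of codimension six does not change the fundamental group. Hence $\hol(\pi_1N_0)$ contains the maps
\[
(x,y)\mapsto(x,\ y+p(x))\quad\text{and}\quad(x,y)\mapsto(x+p(y),\ y)
\]
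for all polynomials $p$ of degree at most two over $\cO\subset\R$. They generate a group containing $(x,y)\mapsto(-y,x)$. So there is $\gamma_0\in\pi_1N_0$ with
\[
\hol(\gamma_0)(x,y)=(\lambda^2x^2-\alpha\lambda x-y,\ x)=P(\lambda x,\lambda y).
\]

Replace $(N_0,F)$ by its product with the identity of $\T^{d-15}$, adding this factor to the leaves. Let $N=N_0\times\R/\big((p,\theta+1)\sim(F(p),\theta)\big)$, with the suspension flow $\phi_t$ and the foliation $\cF$ induced by $\cF_0\times\R$. Extend $\dev$ independently of $\theta$, and identify $o$ with $(o,0)$. Put $\zeta(p,\theta)=(\wt F^{-1}p,\theta+1)$ and $\gamma=\gamma_0\zeta$. All the properties in Proposition \ref{p.model} now hold. \qed

\section{Loss of coherence and proof of Theorem \ref{C}}\label{s.def}

We shall push points many times around a loop with holonomy $P$. The trapping rectangle $Q$ lets us do this while keeping $E^u$ transverse to $\cF$, with only polynomial loss in the estimates. The saddle of $P$ will then obstruct integrability. Throughout, $C$ denotes positive constants that do not depend on the parameter $s$.

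\subsection{An isotopy of a tube}

Let $\gamma$ act on $\R\times\R^2$ by $(\theta,v)\mapsto(\theta+1,P(v))$. Let $\cQ$ be the image of $[0,1]\times Q$ in the quotient. Call a vector \emph{vertical} if it is tangent to the factor $\R^2$.

Choose $\e_0\in(0,1)$ with $\e_0\|DP\|\le1/2$ on $Q$. By cutting off a radial field, choose a vertical vector field $V$, supported in $(0,1)\times\operatorname{int}Q$ and vanishing on $\{v=0\}$, with the following property: the backward flow of
\[
Y=\partial_\theta+V
\]
takes $(1,v)$ to $(0,\e_0v)$ for all $v\in P(Q)$. Then $\cQ$ is backward invariant under the flow $Y^t$. The backward return map to $\{0\}\times Q$ is the contraction $\e_0P$. So the circle $\{v=0\}$, which we call the \emph{core}, is a hyperbolic repelling orbit whose basin contains $\cQ$.

Take a small torus around the core, transverse to $Y$. On the basin minus the core, let $\ell$ be the signed time needed to reach this torus, plus a constant. Then $\ell$ is smooth and $\ell\circ Y^t=\ell-t$. Set $\ell=+\infty$ on the core, and choose the constant so that $\ell>1$ on $\cQ$. The set $\cV=\{\ell\ge-1\}$ is a compact, backward invariant solid torus. The flow preserves vertical planes, and for some $c>0$,
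\begin{equation}\label{e.vert}
\|DY^{-t}|_{\text{vertical}}\|\le Ce^{-ct}\quad\text{on }\cV,\quad t\ge0 .
\end{equation}

Let $\varphi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty]$. The time-$\tau$ map of $\varphi(\ell)Y$ has the form $p\mapsto Y^{u(\tau,\ell(p))}(p)$. Off the core, $\ell-u(\tau,\ell)$ solves the equation $\dot\ell=-\varphi(\ell)$. For $\tau\geq 0$ it follows that
\[
u\ge0,\qquad0\le u_\ell\le1,\qquad0\le u_\tau\le1,
\]
where the subscripts denote partial derivatives. Moreover $u=\tau$ and $u_\ell=0$ whenever the final point has $\ell>1$.

Let $B$ be the closed unit ball of $\R^{d-5}$, and let $O$ be an orthogonal matrix, to be specified in Lemma \ref{l.emb}. Let $\wt\cV\subset\R\times\R^2$ be the preimage of $\cV$. Our tube is
\[
\cZ=\wt\cZ/\langle\gamma\rangle,\qquad\wt\cZ=\wt\cV\times B,\qquad\gamma(\theta,v,z)=(\theta+1,P(v),Oz).
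\]
Give it the metric $d\theta^2+|dz|^2$ plus a metric on the vertical planes. We write tangent vectors as $w=(w_\theta,w_v,w_z)$, and put $w_h=(w_\theta,w_z)$.

Let $\omega\colon B\to[0,1]$ be a smooth radial function equal to $1$ for $|z|\le1/2$ and to $0$ near $\partial B$. For $s\ge0$ put
\[
\tau_s(z)=\frac{s\,\omega(z)}{1+s|z|^2}.
\]
Then $0\le\tau_s\le s$ and $\tau_s(0)=s$. We have $|d\tau_s|\le\tau_s^2$ for $|z|\le1/2$, and $|d\tau_s|\le C$ elsewhere. Hence
\begin{equation}\label{e.tau}
|d\tau_s|\le C(1+\tau_s)^2 .
\end{equation}
Define $\psi_s\colon\cZ\to\cZ$ by fixing $z$ and following $\varphi(\ell)Y$ for time $\tau_s(z)$. This is a smooth isotopy with $\psi_0=\id$, supported in a fixed compact subset of the interior of $\cZ$.

\begin{lem}\label{l.est}
There are $\delta_0,C>0$ such that, if $s\ge0$ and $|w_h|\le\delta_0|w_v|$, then $w'=D\psi_s(w)$ satisfies
\[
|w_v|\le C|w'_v|\qquad\text{and}\qquad|w'_h|\le C(1+s)^2|w'_v| .
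\]
\end{lem}

\begin{proof}
Let $w$ be based at $(p,z)$. Put $\tau=\tau_s(z)$, $u=u(\tau,\ell(p))$ and $q=Y^u(p)$. Let $J$ be the restriction of $DY^u(p)$ to the vertical plane, so that $\|J^{-1}\|\le Ce^{-cu}$ by \eqref{e.vert}. Write $(w_\theta,w_v)=w_\theta Y(p)+\bar w$, where $\bar w=w_v-w_\theta V(p)$ is vertical. Since $d\ell(Y)=-1$ and $d\ell_p(\bar w)=d\ell_q(J\bar w)$, we find $w'_z=w_z$ and
\begin{align*}
w'_\theta&=(1-u_\ell)w_\theta+u_\ell\,d\ell_q(J\bar w)+u_\tau\,d\tau_s(w_z),\\
w'_v&=J\bar w+w'_\theta V(q).
\end{align*}
The term containing $d\ell_q$ is absent on the core.

Suppose that $\ell(q)>1$. Then $u=\tau$ and $u_\ell=0$, so $|w'_h|\le C(1+\tau)^2|w_h|$ by \eqref{e.tau}. Therefore
\[
|J^{-1}w'_v-w_v|\le C|w_h|+Ce^{-c\tau}(1+\tau)^2|w_h|\le C|w_h| .
\]
For small $\delta_0$ this gives $|w_v|\le2|J^{-1}w'_v|\le C|w'_v|$. The second inequality follows because $\tau\le s$.

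Suppose that $\ell(q)\le1$. Then $V(q)=0$ and $|d\ell_q|\le C$. So $w'_v=J\bar w$, and for small $\delta_0$ we have $|w_v|\le2|\bar w|\le C|w'_v|$. Finally, $|w'_h|\le C|w'_v|+C(1+s)^2|w_h|$, which gives the second inequality.
\end{proof}

\subsection{Embedding the tube}

For $p\in\wt N$, let $B_p(r)$ be the closed ball of radius $r$ in $E(p)^\perp$, and let $\Sigma(p,r)=\exp_pB_p(r)$. Fix $r_0>0$ small enough that $\dev$ is an embedding on every disc $\Sigma(p,r_0)$.

\begin{lem}\label{l.emb}
For a suitable $O$, there is a smooth $\gamma$-equivariant map $\Xi\colon\wt\cZ\to\wt N$ that induces an embedding of $\cZ$ in $N$, and such that
\[
\dev\circ\Xi(\theta,v,z)=v,\qquad\Xi(0,0,0)=o,\qquad D\Xi^{-1}(E^u)\subset\{|w_h|\le\tfrac12\delta_0|w_v|\}.
\]
\end{lem}

\begin{proof}
The leaf $L=\dev^{-1}(0)$ is the product of a connected manifold with $\R$, and it is $\gamma$-invariant because $P(0)=0$. Choose a smooth curve $\xi\colon\R\to L$, parametrized by $\theta$, with $\xi(0)=o$ and $\xi(\theta+1)=\gamma\xi(\theta)$. It has arbitrarily thin tubular neighbourhoods $\iota\colon\R\times B\to L$ with $\iota(\theta,0)=\xi(\theta)$ and $\iota(\theta+1,Oz)=\gamma\iota(\theta,z)$, for some orthogonal $O$.

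Let $\Xi_\infty(\theta,v,z)$ be the point of $\wt\cW^u(\iota(\theta,z))$ at which $\dev=v$. This map is continuous and equivariant. Let $S$ be the compact part $\{0\le\theta\le1\}$ of $\wt\cZ$. We claim that, if $\iota$ is thin enough, then
\begin{equation}\label{e.disj}
\eta\,\Xi_\infty(S)\cap\Xi_\infty(S)=\emptyset\quad\text{for every deck transformation }\eta\notin\langle\gamma\rangle .
\end{equation}
By compactness and proper discontinuity, it suffices to check this on $S\cap\{z=0\}$. If $\eta$ maps $\wt\cW^u(\xi(\theta))$ to $\wt\cW^u(\xi(\theta'))$, then $j=\theta'-\theta$ is an integer, and $\gamma^{-j}\eta$ preserves an unstable leaf. The unstable leaves of $N$ are planes, so $\eta=\gamma^j$. This proves the claim, and we fix such an $\iota$.

The map $\Xi_\infty$ need not be differentiable, so we approximate it using the flow. The leaf $L$ has bounded geometry, and it has at most one plaque in each small foliation box, by Proposition \ref{p.model}(2). After decreasing $r_0$, the discs $\Sigma(q,r_0)$ with $q\in L$ therefore form a tubular neighbourhood $U$ of $L$. Its retraction $\pi_0\colon U\to L$ commutes with $\gamma$ and has bounded derivative. Put $\pi_t=\phi_t\pi_0\phi_{-t}$. Then $(\pi_t,\dev)$ is a smooth equivariant embedding of $\phi_t(U)$ in $L\times\R^2$. Let $\Xi_t(\theta,v,z)$ be the preimage of $(\iota(\theta,z),v)$.

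For $(\theta,v,z)\in S$, let $p=\Xi_\infty(\theta,v,z)$ and $q=\iota(\theta,z)$. The points $\phi_{-t}p$ and $\phi_{-t}q$ are at distance $O(\nu^{-t})$. So, for large $t$, the leaf of $\wt\cF$ through $\phi_{-t}p$ meets $\Sigma(\phi_{-t}q,r_0)$ at a point $p'$, at leafwise distance $O(\nu^{-t})$ from $\phi_{-t}p$. Thus $\Xi_t(\theta,v,z)=\phi_tp'$ is defined, and it is at distance $O((\mu/\nu)^t)$ from $p$.

Hence \eqref{e.disj} holds for $\Xi_t$ when $t$ is large, and $\Xi_t$ induces an embedding of $\cZ$. Finally, for unit vectors $w\in E^u$ along $\Xi_t(S)$, we have $|D\pi_t(w)|=O((\mu/\nu)^t)$, while $|D\,\dev(w)|$ is bounded below. So $\Xi=\Xi_t$ has the required properties for large $t$.
\end{proof}

We now regard $\psi_s$ as an isotopy of $N$, equal to the identity outside the tube. Let $\wt\psi_s$ be its lift with $\wt\psi_0=\id$. It commutes with deck transformations.

Write vectors as $w=w^E+w^u\in E\oplus E^u$, and let $\cC(a)=\{|w^E|\le a|w^u|\}$. In the tube, $E$ is given by $w_v=0$, so $|w^u|$ and $|w_v|$ are comparable. Lemmas \ref{l.est} and \ref{l.emb} give constants $0<\delta_1<1<C_1$ such that, for all $s\ge0$ and $w\in\cC(\delta_1)$,
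\begin{equation}\label{e.cone}
D\psi_s(w)\in\cC\big(C_1(1+s)^2\big)\qquad\text{and}\qquad|w^u|\le C_1|(D\psi_sw)^u| .
\end{equation}

We also need to know that the isotopy does not move points far across the leaves.

\begin{lem}\label{l.window}
There are $r_2,R_2>0$ such that, for all $s\ge0$ and $p\in\wt N$,
\[
\dev\big(\wt\cW^u(\wt\psi_sp,r_2)\big)\subset\dev\big(\wt\cW^u(p,R_2)\big).
\]
\end{lem}

\begin{proof}
We take $R_2\ge r_2$, so only points moved by $\wt\psi_s$ matter. By equivariance we may assume that $p\in\Xi(S)$. The isotopy does not decrease the coordinate $\theta$ of the tube, and its support is compact in the interior of $\cZ$. So for small $r_2$, the disc $\wt\cW^u(\wt\psi_sp,r_2)$ lies in $\Xi(\wt\cZ\cap\{\theta\ge-1\})$.

The coordinate $v$ is bounded on this set. Indeed, there is an integer $n$ such that every backward $Y$-orbit in $\wt\cV$ enters the set $\bigcup_j[j,j+1]\times P^j(Q)$ within time $n$, and $v$ is constant until it does. If $\theta\ge-1$, it follows that $v\in P^j(Q)$ for some $j\ge-n-2$. Since $P(Q)\subset Q$, we get $v\in P^{-n-2}(Q)$.

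By Proposition \ref{p.model}(2) and compactness, there is $R_2$ such that $\dev(\wt\cW^u(p,R_2))$ contains $P^{-n-2}(Q)$ for all $p\in\Xi(S)$.
\end{proof}

\subsection{The path}

Let $m$ be a large integer and $a_m=C_1(1+m)^2$. Let $T=T(m)$ be the least positive integer such that $C^2(\mu/\nu)^Ta_m\le\delta_1$, with $C$ as in Proposition \ref{p.model}(1). Then $D\phi_T$ maps $\cC(a_m)$ into $\cC(\delta_1)$. Note that
\begin{equation}\label{e.log}
T\to\infty\quad\text{and}\quad T=O(\log m)\qquad\text{as }m\to\infty .
\end{equation}
Define
\[
g_s=\phi_T\circ\psi_s\circ\phi_T,\qquad0\le s\le m .
\]
By \eqref{e.cone}, $Dg_s$ maps $\cC(a_m)$ into $\cC(\delta_1)$. On $\cC(a_m)$ it multiplies $|w^u|$ by at least $\nu^{2T}/(C^2C_1)$, which exceeds $2$ for large $m$. The cone criterion gives a dominated splitting $TN=E_{g_s}\oplus E^u_{g_s}$, with $E^u_{g_s}\subset\cC(\delta_1)$ uniformly expanded and $E_{g_s}\cap\cC(a_m)=\{0\}$. In particular, $E_{g_m}$ converges uniformly to $E$ as $m\to\infty$. For $s=0$ the splitting is $E\oplus E^u$.

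\subsection{Foliations close to the model}

For $r\le r_0$, put $\Omega(p,r)=\dev(\Sigma(p,r))\subset\R^2$. This set is parametrized by the map $e_p=\dev\circ\exp_p$ on $B_p(r)$.

\begin{lem}\label{l.shadow}
There is $r_3\in(0,r_0]$ with the following property. Let $0<\e\le r_3$, and let $\cG$ be a foliation of $N$ whose tangent bundle is sufficiently $C^0$ close to $E$, depending on $\e$. Then there is a continuous map $H\colon\wt N\to\R^2$, constant on the leaves of $\wt\cG$, with $H(p)\in\Omega(p,\e)$ for all $p$. It is the only map that is constant on these leaves and satisfies $H(p)\in\Omega(p,r_3)$ for all $p$.
\end{lem}

\begin{proof}
Choose $t_0>0$ and $2\le\mu_0<\nu_0$ such that $\phi=\phi_{t_0}$ expands by less than $\mu_0$ on $E$, and by more than $\nu_0$ on $TN/E$. For $q=\phi(p)$, the map $e_p^{-1}e_q$ fixes $0$, and its derivative there is the inverse of the action of $D\phi$ on $TN/E$. The foliation $\cF$ is smooth and $N$ is compact. So there is $r_3$ such that, whenever $q$ is close enough to $\phi(p)$, the map $e_p^{-1}e_q$ is $\nu_0^{-1}$-Lipschitz on $B_q(r_3)$, sends this ball into $B_p(r_3)$, and sends $B_q(\e)$ into $B_p(\e)$.

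If $T\cG$ is close to $E$, the orbit segment $(\phi_tp)_{0\le t\le t_0}$ lifts along the discs $\Sigma(\phi_tp,r_0)$ to a nearby path in $\wt\cG(p)$ starting at $p$. Let $\hat\phi(p)$ be its endpoint. The map $\hat\phi$ is continuous, because $\cG$ is a foliation. It preserves each leaf of $\wt\cG$, and it is $C^1$ along these leaves by the implicit function theorem. As $T\cG\to E$, the map $\hat\phi$ tends uniformly to $\phi$, and its leafwise derivative tends uniformly to $D\phi|_E$. We may therefore assume that this derivative has norm at most $\mu_0$, and that the previous paragraph applies to $q=\hat\phi(p)$.

Let $p_n=\hat\phi^n(p)$. The sets $\Omega(p_n,r_3)$ decrease, and $e_p^{-1}\Omega(p_n,r_3)$ has diameter at most $2r_3\nu_0^{-n}$. Thus the maps $H_n=\dev\circ\hat\phi^n$ converge locally uniformly to a continuous map $H$, and $H(p)\in\Omega(p,\e)$. Near $p$ we can write
\[
H_n=e_p\circ(e_p^{-1}e_{p_n})\circ(e_{p_n}^{-1}\circ\dev)\circ\hat\phi^n .
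\]
The derivative of $e_{p_n}^{-1}\circ\dev$ at $p_n$ is an orthogonal projection. So the derivative of $H_n$ along $\wt\cG$ at $p$ is $O((\mu_0/\nu_0)^n)$, locally uniformly in $p$. Hence $H$ is constant on leaves.

Any other map as in the statement takes at $p$ a value in $\bigcap_n\Omega(p_n,r_3)=\{H(p)\}$.
\end{proof}

\begin{prop}\label{p.incoh}
For large $m$, the map $g=g_m$ preserves no foliation tangent to $E_g$.
\end{prop}

\begin{proof}
Let $\wt g=\phi_T\wt\psi_m\phi_T$. The strong unstable leaf of $\wt g$ through $o$ is complete and tangent to the fixed cone field $\cC(\delta_1)$. So there is $r_4>0$, independent of $m$, such that this leaf contains a compact disc $\Delta$, lying in the unit ball about $o$, which $\dev$ maps homeomorphically onto $\{|v|\le r_4\}$. Choose $\e\le r_3$ so that $\Omega(p,\e)$ has diameter at most $r_4/2$ for all $p$ in that ball.

Suppose that $\cG$ is a $g$-invariant foliation tangent to $E_g$. For large $m$, Lemma \ref{l.shadow} gives a map $H$. By Brouwer's fixed point theorem, $H(\Delta)$ contains a neighbourhood $V_0$ of $0$. By the uniqueness of $H$, we have $H\circ\eta=\hol(\eta)\circ H$ for every deck transformation $\eta$.

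We claim that $H\circ\wt g=H$. There are constants $r_5,R_5>0$ such that, for all $p$,
\[
\dev\big(\wt\cW^u(p,r_5)\big)\subset\Omega(p,r_3)\subset\dev\big(\wt\cW^u(p,R_5)\big).
\]
The flow preserves $\dev$ and expands $\cW^u$. For large $T$, Lemma \ref{l.window} therefore gives
\begin{align*}
\Omega(\wt gp,r_3)&\subset\dev\big(\wt\cW^u(\wt gp,R_5)\big)\subset\dev\big(\wt\cW^u(\wt\psi_m\phi_Tp,r_2)\big)\\
&\subset\dev\big(\wt\cW^u(\phi_Tp,R_2)\big)\subset\dev\big(\wt\cW^u(p,r_5)\big)\subset\Omega(p,r_3).
\end{align*}
The map $H\circ\wt g$ is constant on the leaves of $\wt\cG$, because $\cG$ is invariant. The uniqueness of $H$ now proves the claim.

We have $\phi_T(o)=\zeta^To$ and $\wt\psi_m(o)=\Xi(m,0,0)=\gamma^mo$. Hence $\wt g(o)=\eta o$, where $\eta=\zeta^T\gamma^m\zeta^T$. The lift $\hat g=\eta^{-1}\wt g$ fixes $o$, and
\[
H\circ\hat g^{-1}=\Theta\circ H,\qquad\text{where }\Theta(v)=\hol(\eta)(v)=\lambda^{-T}P^m(\lambda^{-T}v).
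\]
The discs $\hat g^{-n}(\Delta)$ shrink to $o$ as $n\to\infty$. So the diameter of $\Theta^n(V_0)\subset H(\hat g^{-n}\Delta)$ tends to zero.

On the other hand, $\Theta(0)=0$ and $D\Theta(0)=\lambda^{-2T}DP(0)^m$. By \eqref{e.log}, the origin is a hyperbolic saddle of $\Theta$ when $m$ is large. A point $v\ne0$ of its unstable manifold belongs to $\Theta^n(V_0)$ for all large $n$, and so does $0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Fix $m$ as in Proposition \ref{p.incoh}. Choose a hyperbolic $A\in\mathrm{SL}(2,\Z)$ whose expanding eigenvalue exceeds $\|Dg_s^{\pm1}\|$ for all $s\in[0,m]$. Put
\[
M=N\times\T^2,\qquad f_s=g_{sm}\times A,\qquad0\le s\le1 .
\]
Each $f_s$ is partially hyperbolic, with stable bundle $E^s_A$, center bundle $E_{g_{sm}}$, and unstable bundle $E^u_{g_{sm}}\oplus E^u_A$.

The map $f_0=\phi_{2T}\times A$ preserves the smooth foliations $\cW^{cs}=\cF\times\cW^s_A$ and $\cW^{cu}=N\times\cW^u_A$. Its center leaves are the leaves of $\cF$ in the slices $N\times\{y\}$. Property (H1) follows from Proposition \ref{p.model}(2). This proves (1).

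The map $\dev\times\id$ identifies $\wt M/\wt\cW^c$ with $\R^2\times\R^2$. The lift $(\zeta^{-2T}\phi_{2T})\times A$ induces the hyperbolic linear map $\lambda^{2T}\id\times A$. The strong leaves project onto its stable and unstable affine subspaces, again by Proposition \ref{p.model}(2). This proves (2).

Finally, suppose that $f_1$ preserves a foliation tangent to its center bundle. This bundle is tangent to the slices, so the invariant slice $N\times\{0\}$ is a union of leaves. Their plaques are disjoint graphs that vary continuously, so they foliate the slice. This gives a $g_m$-invariant foliation tangent to $E_{g_m}$, contrary to Proposition \ref{p.incoh}. This proves (3). \qed

\begin{thebibliography}{RHRHU}

\bibitem[BFP]{BFP} T. Barthelm\'e, S. Fenley and R. Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, arXiv:2008.06547.

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl and R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence}, Geom. Topol. \textbf{24} (2020), 1751--1790.

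\bibitem[BM]{BM} J. Bowden and K. Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, arXiv:1909.02324.

\bibitem[BW]{BW} K. Burns and A. Wilkinson, \emph{Dynamical coherence and center bunching}, Discrete Contin. Dyn. Syst. \textbf{22} (2008), 89--100.

\bibitem[CP]{CP} S. Crovisier and R. Potrie, \emph{Introduction to partially hyperbolic dynamics}, lecture notes, ICTP, Trieste, 2015.

\bibitem[FPS]{FPS} T. Fisher, R. Potrie and M. Sambarino, \emph{Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov}, Math. Z. \textbf{278} (2014), 149--168.

\bibitem[Go]{Go} A. Gogolev, \emph{Surgery for partially hyperbolic dynamical systems I. Blow-ups of invariant submanifolds}, arXiv:1609.05925.

\bibitem[GRH]{GRH} A. Gogolev and F. Rodriguez Hertz, \emph{Surgery for partially hyperbolic dynamical systems II. Blow-up of a complex curve}, arXiv:1912.12695.

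\bibitem[Gou]{Gou} N. Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1839--1849.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Mar]{Mar} S. Martinchich, \emph{Global stability of discretized Anosov flows}, J. Mod. Dyn. \textbf{19} (2023), 561--623.

\bibitem[Pi]{Pi} L. P. Pi\~neyr\'ua, \emph{Dynamical coherence of partially hyperbolic diffeomorphisms on nilmanifolds isotopic to Anosov}, preprint.

\bibitem[PS]{PS} L. P. Pi\~neyr\'ua and M. Sambarino, \emph{Dynamical coherence in isotopy classes of fibered lifted partially hyperbolic diffeomorphisms}, arXiv:2302.01951.

\bibitem[RHRHU]{RHRHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz and R. Ures, \emph{A non-dynamically coherent example on $\T^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1023--1032.

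\bibitem[Sm]{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. \textbf{73} (1967), 747--817.

\end{thebibliography}

\end{document}
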